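# Surface flows of granular materials: from the bulk rheology to the BCRE equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-layer models of granular surface flows rest on a postulated velocity profile. We remove this postulate. We start from depth-resolved thin-layer equations, with no slip and Coulomb friction at the static/rolling interface, and allow a general local rheology. An H-theorem selects the profile, and the flow obeys equations of BCRE type whose coefficients depend on a single material function. We prove an error bound for all slowly varying flows, whatever their initial profile. For the linearized μ(I) rheology we also construct the flows, from analytic data of any amplitude, and show that the error is of first order in the aspect ratio.

**Écoulements de surface granulaires : de la rhéologie aux équations BCRE**

**Résumé.** Nous déduisons des équations de type BCRE d'un modèle de couche mince non moyenné, sans postuler le profil de vitesse. Un théorème H sélectionne ce profil, et nous majorons l'erreur commise. Pour la rhéologie μ(I) linéarisée et des données analytiques, cette erreur est du premier ordre en rapport d'aspect.

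## 1. Introduction

An avalanche on a sandpile chooses its own depth, by eroding the pile or by depositing grains on it. Any depth-averaged description therefore needs a law for this exchange. Three lines of work have addressed the problem.

The first is phenomenological. The BCRE model [1], and its saturated version for thick flows [2], take the exchange rate proportional to the excess of the slope over a neutral angle.

The second averages the conservation laws, as Savage and Hutter did for fixed beds [3], and prescribes the velocity profile [4, 5]. Aradian, Raphaël and de Gennes [6] showed that a linear profile, with Coulomb friction at the interface, gives the saturated BCRE equations and fixes their coefficients. Following Douady et al. [4], they warned that other profiles produce extra terms. Later models are energy-consistent [7], add a kinetic energy balance [8], or use profiles suggested by a rheology [9, 10]. For unsteady flows they still need an assumed profile or a separate interface law.

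The third line keeps the depth coordinate. Bouchut, Ionescu and Mangeney [11] derived such a thin-layer model, which Lusso et al. [12] analysed with the downslope coupling replaced by a given source. The closest work to ours is that of Capart [13]. He formulated interface conditions for *brittle* beds, which resist erosion more than sustained shear, and solved the problem for flows that are uniform along the slope.

Jop's review [14] noted that averaged models lacked a quantitative link with the bulk rheology. We establish such a link for unsteady, non-uniform flows. Let Γ(y) be the shear rate at which the material at depth y carries exactly the Coulomb stress of the interface. Then the static height h and the rolling thickness R obey, with x pointing downhill,

$$
\begin{gathered}
h_t=-\mathcal E,\qquad R_t+R\,\Gamma(R)\,R_x=\mathcal E,\\
\mathcal E=\frac{g_*}{\Gamma(R)}\,(\theta-\theta_d-kR_x)+\frac{R_x}{R}\int_0^R y^2\,\Gamma'(y)\,dy .
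\end{gathered}\tag{1}
$$

Here θ is the slope of the interface, $\theta_d$ the dynamic friction angle, $g_*=g/\cos\theta_d$, and k a lateral stress coefficient. The equations of [6] are the case Γ = const, k = 0.

Averaging a given profile is a classical step. Our contribution is to prove that the dynamics selects the profile, and that the true flow stays close to the solution of (1). To our knowledge these are the first error bounds between a two-layer erosion model and depth-resolved equations for non-uniform flows.

Section 2 presents the depth-resolved model. Section 3 derives (1) and bounds its error for a general rheology (Theorem 1). Section 4 gives an unconditional result for a family that includes the linearized μ(I) law (Theorem 2). Section 5 returns to the BCRE model and discusses the limits of the theory.

## 2. The depth-resolved model

We keep the setting of [6]: a thin two-dimensional layer of constant density ρ, on a slope close to $\theta_d=\arctan\mu_d$. Gravity minus Coulomb friction gives a force per unit mass

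$$g(\sin\theta-\mu_d\cos\theta)\simeq g_*(\theta-\theta_d).$$

Let y be the depth below the free surface. Both h and R are measured normally to the mean slope, and s = h + R is the height of the free surface.

We take a typical thickness $R_*$ as the unit of depth, a length L as the unit of x, and $\sqrt{g_*R_*}$ as the unit of velocity. The aspect ratio is $\epsilon=R_*/L$, and we write $\theta-\theta_d=\epsilon(\delta-h_x)$, where δ is the mean excess slope. All fields are 2π-periodic in x.

The downhill velocity u(x,y,t) obeys, for 0 < y < R,

$$
u_t+uu_x+vu_y+(h+kR)_x=\delta-\kappa y-\epsilon^{-1}\Phi_y,\qquad v=-\int_0^y u_x\,dy'. \tag{2}
$$

The term $kR_x$ comes from a lateral normal stress $k\rho g_*y$, as in [3]. The optional term κy is the friction of distant side walls [15]. The constants k, δ and κ are arbitrary. Finally, Φ is the *excess shear stress* $\tau-\mu_dp$, in units of $\rho g_*R_*$, where p is the hydrostatic pressure.

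The free surface carries no stress. At the interface there is no slip, and the stress has its Coulomb value. Thus

$$
\Phi|_{y=0}=0,\qquad u|_{y=R}=0,\qquad \Phi|_{y=R}=0. \tag{3}
$$

The third condition determines R. Mass conservation reads

$$
s_t+Q_x=0,\qquad Q=\int_0^R u\,dy. \tag{4}
$$

By a solution we mean Lipschitz functions h, R, u, with Φ Lipschitz in y, that satisfy (2)–(4) almost everywhere. We extend u by zero for y > R.

We now specify the rheology. Let $\omega=-u_y$ be the shear rate, and set ζ = ω − Γ(y). We take Γ continuous on [0,∞), positive and $C^1$ on (0,∞), with $\int^\infty y\Gamma\,dy=\infty$. Our only constitutive hypothesis is that, at the shear rates attained,

$$
\Phi\,\zeta\ \ge\ \nu\,y^\alpha\zeta^2\qquad\text{for some }\nu>0,\ 0\le\alpha<1. \tag{5}
$$

In words, the stress crosses its Coulomb value once, at ω = Γ(y), with positive slope. The flow curve need not be linear or even monotone.

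For instance, let τ = μ(I)p, where the inertial number is $I\propto\omega/\sqrt y$. Suppose that $\mu(I_*)=\mu_d$ for some $I_*>0$, and that μ′ is bounded below by a positive constant on the range of I concerned. Then (5) holds with $\Gamma\propto\sqrt y$ and α = 1/2.

## 3. Saint-Venant description without a prescribed profile

In this section we consider a solution on [0,T] with

$$
0\le u\le K,\qquad K^{-1}\le R\le K,\qquad Q\ge K^{-1}. \tag{6}
$$

Constants C are independent of ε and of the derivatives of this solution. We measure its variation along the slope by

$$
G(x,t)=1+|s_x|+|R_x|+\int_0^R|u_x|\,dy .
$$

### 3.1. Selection of the velocity profile

Let $V(y)=\int_0^y\Gamma$. For each r > 0, define a reference profile, its mass flux and its momentum flux:

$$
u^r(y)=\big(V(r)-V(y)\big)_+,\qquad q(r)=\int u^r dy=\int_0^r y\Gamma\,dy,\qquad m(r)=\int (u^r)^2dy .
$$

Differentiation gives

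$$
\frac{dq}{dr}=r\,\Gamma(r),\qquad \frac{dm}{dr}=2q(r)\,\Gamma(r). \tag{7}
$$

We compare the actual flow with the reference profile that carries the same flux. Define r(x,t) by q(r) = Q. By (6), r stays in a compact subset of (0,∞). Put

$$
U=V(r),\qquad w=u+V(y)-U,\qquad \mathcal D=\int_0^R y^\alpha\zeta^2dy .
$$

The quantity $\mathcal D$ controls the distance between the two profiles. Since α < 1, the Cauchy–Schwarz inequality gives $\int_0^R|\zeta|\,dy\le C\mathcal D^{1/2}$. Integration by parts gives

$$Q=\int_0^R y\omega\,dy=q(R)+\int_0^R y\zeta\,dy,$$

so $|R-r|\le C\mathcal D^{1/2}$. Also $w_y=-\zeta$ and $w(R)=V(R)-V(r)$, which bounds $\|w\|_\infty$, the supremum of |w| on [0,R].

Next, $u-u^r=w$ for y < min(r,R). If r < y < R, then 0 ≤ u ≤ w. If R < y < r, then $0\le u^r\le -w(R)$. Altogether,

$$
|R-r|+\|w\|_\infty+\sup_y|u-u^r|\le C\mathcal D^{1/2}. \tag{8}
$$

We now introduce

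$$
\mathcal H=\int_0^\infty\!\Big(\tfrac12u^2+Vu\Big)dy-\int_0^\infty\!\Big(\tfrac12(u^r)^2+Vu^r\Big)dy .
$$

Since $u^r+V=U+(V-U)_+$ and $\int(u-u^r)\,dy=0$, this can be rewritten as

$$
\mathcal H=\int_0^\infty\Big[\tfrac12(u-u^r)^2+(V-U)_+\,u\Big]dy .
$$

Hence $0\le\mathcal H\le C\mathcal D$, and $\mathcal H$ vanishes only for $u=u^r$. The reference profile thus minimizes an entropy at fixed flux, as equilibria do in kinetic formulations of the Saint-Venant equations [16].

We differentiate the definition of $\mathcal H$ in time. The motion of the interface contributes nothing, because u vanishes there. The second integral has derivative $UQ_t$. Therefore

$$\mathcal H_t=\int_0^R w\,u_t\,dy .$$

We insert (2) and examine the terms in turn. By (3) and (5), the stress term gives

$$-\epsilon^{-1}\int_0^R w\Phi_y\,dy=-\epsilon^{-1}\int_0^R\Phi\zeta\,dy\le-\nu\mathcal D/\epsilon .$$

The normal advection term gives

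$$
-\int_0^R wvu_y\,dy=\int_0^R\Gamma vw\,dy-\tfrac12\,(vw^2)|_{y=R}-\tfrac12\int_0^R u_xw^2dy .
$$

Since |v| ≤ G and |w| ≤ C, this is at most $CG\|w\|_\infty$. The same bound holds directly for the remaining terms. With (8) and Young's inequality we obtain the H-theorem

$$
\mathcal H_t+\frac{\nu}{2\epsilon}\,\mathcal D\ \le\ C\epsilon\,G^2 . \tag{9}
$$

It holds separately at each x. When G is bounded, any initial profile relaxes exponentially, on a time scale ε, until $\mathcal H=O(\epsilon^2)$.

### 3.2. The averaged equations

Integrating (2) over the layer and using (3) gives the exact balance

$$
Q_t+M_x+R\,\big(s-(1-k)R\big)_x=RF(R),
$$

where $M=\int u^2dy$ and $F(R)=\delta-\kappa R/2$. We replace M by m(r) and R by r, keep the differences, and divide by r. By (7), the result is

$$
s_t+q(r)_x=0,\qquad U_t+\big(N(r)+s\big)_x=F(r)+\Delta, \tag{10}
$$

where $dN/dr=2q\Gamma/r-(1-k)$ and

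$$
\Delta=\frac{e_2-\partial_xe_1}{r},\qquad
\begin{aligned}
e_1&=M-m(r)-\tfrac12(1-k)(R^2-r^2),\\
e_2&=(r-R)s_x+RF(R)-rF(r).
\end{aligned}
$$

No approximation has been made so far. By (8),

$$
|e_1|\le C\mathcal D^{1/2},\qquad |e_2|\le CG\,\mathcal D^{1/2}. \tag{11}
$$

Dropping Δ and identifying r with R gives a closed system. With the mean velocity $\bar u=q(R)/R$, it reads

$$
\begin{gathered}
h_t=-\mathcal E,\qquad R_t+R\,\Gamma(R)\,R_x=\mathcal E,\\
\mathcal E=\frac{F(R)-h_x-kR_x}{\Gamma(R)}+\big(R\,\Gamma(R)-2\bar u\big)R_x .
\end{gathered}\tag{12}
$$

Since $R\Gamma(R)-2\bar u=R^{-1}\int_0^Ry^2\Gamma'dy$, this is (1) in reduced units, with wall friction added.

### 3.3. Accuracy of the averaged equations

Let $(\hat h,\hat R)$ be a fixed $C^1$ solution of (12) on [0,T] with $\hat R>0$. Hats denote quantities computed from it. We use the relative entropy method of Dafermos [17].

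Regard q, m, N and F as functions of U. They are $C^2$, and (7) becomes $m_U=2q$, $q_U=r>0$. Hence

$$
\mathcal S(t)=\int\Big[\tfrac12(s-\hat s)^2+\tfrac12(m-\hat m)-\hat q\,(U-\hat U)\Big]dx
$$

is equivalent to $\|s-\hat s\|_{L^2}^2+\|U-\hat U\|_{L^2}^2$.

The hatted solution satisfies (10) with Δ = 0. When we differentiate $\mathcal S$, the terms containing $s-\hat s$ form an x-derivative and drop out. There remains

$$
\dot{\mathcal S}=\int\Big\{-(q-\hat q)(N-\hat N)_x+\big[q-\hat q-\hat q_U(U-\hat U)\big]\hat U_t+(q-\hat q)(F-\hat F+\Delta)\Big\}dx .
$$

To treat the first term, set $J=\int_{\hat U}^U\big(q(U')-\hat q\big)N_U(U')\,dU'$. Then

$$
-(q-\hat q)(N-\hat N)_x=-J_x+\hat U_x\big[\hat N_U(q-\hat q)-\hat q_U(N-\hat N)\big].
$$

The square brackets in the last two equations are both $O((U-\hat U)^2)$ by Taylor's formula. Therefore

$$
\dot{\mathcal S}\le C\mathcal S+\int(q-\hat q)\,\Delta\,dx . \tag{13}
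$$

We integrate the $e_1$ term by parts. Since $|r_x|\le C|Q_x|\le CG$, the bounds (11) show that the last integral is at most $C\int G\mathcal D^{1/2}dx$. Now put

$$
\eta=\epsilon\int_0^T\!\!\int G^2dx\,dt,\qquad H_0=\int\mathcal H(x,0)\,dx\le C .
$$

Integrating (9) gives $\iint\mathcal D\le C\epsilon(H_0+\eta)$. By Cauchy–Schwarz,

$$\iint G\mathcal D^{1/2}\le C\sqrt{\eta(H_0+\eta)} .$$

If $\mathcal S(0)=0$, Gronwall's lemma bounds $\mathcal S$ by the same quantity. Finally, $|R-r|$ and $\sup_y|u-u^r|$ are bounded both by C and by $C\mathcal D^{1/2}$. Their squares are therefore at most $CG\mathcal D^{1/2}$. We have proved the following.

**Theorem 1.** *Assume (5). Let (h,R,u) solve (2)–(4) and satisfy (6), with any initial velocity profile. Let $(\hat h,\hat R)$ be a $C^1$ solution of (12) with $\hat R>0$, such that $\hat s=s$ and $q(\hat R)=Q$ at t = 0. Then*

$$
\sup_{t\le T}\int\big[(s-\hat s)^2+(Q-\hat q)^2\big]dx+\int_0^T\!\!\int\Big[(R-\hat R)^2+\sup_y|u-u^{\hat R}|^2\Big]dx\,dt\le C\sqrt{\eta\,(H_0+\eta)} .
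$$

*The constant depends only on K, T, Γ, ν, α, k, δ, κ and the hatted solution.*

Equations (12) thus hold in the limit ε → 0 whenever η → 0. The gradients along the slope need not stay bounded: it suffices that they be $o(\epsilon^{-1/2})$ in root mean square. The theorem also says how to initialize the averaged model. The quantities that survive the initial relaxation are s and Q, whereas h and R may change quickly.

## 4. An unconditional result

Theorem 1 assumes a solution with moderate gradients. We now construct such solutions for the family

$$
\Phi=\nu y^\alpha\big(\omega-\Gamma_0y^\beta\big),\qquad \Gamma_0>0,\quad 0\le\alpha<1,\quad 0\le\beta\le1-\alpha. \tag{14}
$$

The case α = β = 1/2 is the linearized law $\mu=\mu_s+\mu_1I$ with $\mu_s<\mu_d$. The case α = 0, β = 1 is a Drucker–Prager material with constant viscosity. The case β = 0 gives the linear profile.

**Theorem 2.** *Assume (14). Let $h_0$ and $R_0>0$ be periodic and real analytic, of any amplitude. There exist T, $\epsilon_0$ and C such that, for every $\epsilon\le\epsilon_0$, equations (2)–(4) have a solution on [0,T] with initial data $(h_0,R_0,u^{R_0})$. Equations (12) have a solution on the same interval with data $(h_0,R_0)$, and*

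$$
\sup_{t\le T}\big(\|h-\hat h\|_{L^2}+\|R-\hat R\|_{L^2}\big)\le C\epsilon,\qquad \Big|\frac{\omega}{\Gamma(y)}-1\Big|\le C\epsilon .
$$

The proof uses a shrinking strip of analyticity, a standard device (see [18]).

*Step 1: fixing the interface.* Differentiating (2) in y gives

$$
\omega_t+u\omega_x+v\omega_y=\kappa+\epsilon^{-1}\Phi_{yy}. \tag{15}
$$

Conversely, (15) and the integrated momentum balance imply (2), since the residual of (2) is then independent of y and has zero integral.

Put ξ = y/R and $\Theta=\xi^\alpha\zeta$, so that $\Phi=\nu R^\alpha\Theta$. Let $\mathsf H=L^2((0,1),\xi^{-\alpha}d\xi)$ and $\mathsf W=H_0^1(0,1)$. The form $\int|\Theta_\xi|^2d\xi$ on $\mathsf W$ defines the self-adjoint operator $A=-\xi^\alpha\partial_\xi^2$ on $\mathsf H$, which is bounded below by a positive constant.

Our unknowns are Z = (s,Q) and Θ. The thickness and the velocity are recovered from

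$$
Q=q(R)+R^2\!\int_0^1\xi^{1-\alpha}\Theta\,d\xi,\qquad u=V(R)-V(R\xi)+R\int_\xi^1\xi'^{-\alpha}\Theta\,d\xi' .
$$

By the implicit function theorem, R is a holomorphic function of (Q,Θ), for Q near the range of $q(R_0)$ and Θ small in $\mathsf H$. The same holds for u and for $\psi=(R/\xi)\int_0^\xi u\,d\xi'$, with values in $L^\infty(0,1)$.

Taking derivatives at fixed ξ from now on, we have $v=\xi(uR_x-\psi_x)$. The system becomes

$$
Z_t=\mathcal F:=\Big(-Q_x,\ -M_x-R\big(s-(1-k)R\big)_x+RF(R)\Big),\qquad \Theta_t+\epsilon^{-1}bA\Theta=\mathcal G, \tag{16}
$$

where $b=\nu R^{\alpha-2}$ and

$$
\mathcal G=-u\Theta_x+\frac{R_t+\psi_x}{R}\,(\xi\Theta_\xi-\alpha\Theta)+\xi^\alpha\Big[\kappa+\beta\Gamma_0R^{\beta-1}\xi^\beta(\psi_x-uR_x)\Big].
$$

Apart from the $R_t$ term, $(\mathcal F,\mathcal G)$ is an affine function of $(Z_x,\Theta_x)\in\mathbb C^2\times\mathsf H$, with values in the same space. Its coefficients are holomorphic in $(Z,\Theta)\in\mathbb C^2\times\mathsf W$. The factor $R_t$ is linear in $(Z_t,\Theta_t)\in\mathbb C^2\times\mathsf H$, with coefficients of the same kind.

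*Step 2: linear estimates.* Let T ≤ 1 and $\sigma(t)=\sigma_0(1-t/2T)$. For $f=\sum f_ne^{inx}$, define

$$
\|f\|_t^2=\sum_nE_n(t)^2\|f_n\|^2,\qquad E_n^2=(1+\gamma^2n^2)\cosh(2n\sigma),
$$

with $\sigma_0$ and γ chosen below. This is the mean of $\|f\|^2+\gamma^2\|f_x\|^2$ over the two lines Im x = ±σ, and it controls the supremum of f on the strip. By the product and chain rules on these lines, products are bounded and holomorphic maps act in a locally Lipschitz way.

We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and $L^\infty$ norms in time of $\|f\|_t$. Values of Θ are measured in $\mathsf H$ unless $\mathsf W$ is indicated. The shrinking of the strip gives

$$\lambda_n:=-\dot E_n/E_n\ge c|n|/T,$$

with c > 0 independent of T.

Consider first $\Theta_t+\epsilon^{-1}b_*A\Theta=f_2$, with Θ(0) = 0 and a constant $b_*>0$. Each weighted mode $W=E_n\Theta_n$ satisfies

$$W_t+\lambda_nW+\epsilon^{-1}b_*AW=E_nf_{2,n}.$$

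Testing with $\epsilon^{-1}b_*AW$ gives $\|\epsilon^{-1}b_*A\Theta\|_2\le\|f_2\|_2$ and $\|\Theta\|_{\infty,\mathsf W}\le C\sqrt\epsilon\,\|f_2\|_2$. Testing with W gives $\|\Theta_x\|_2\le CT\|f_2\|_2$. The equation itself then bounds $\Theta_t$.

Now let $b_0=\nu R_0^{\alpha-2}$, and let $b_*$ be its maximum on the real axis. Choose $\sigma_0$ so that the data are holomorphic on a wider strip and stay in the domain of Step 1, and so that $\sup|1-b_0/b_*|<1$ on the strip. Multiplication by $1-b_0/b_*$ has norm at most

$$\sup|1-b_0/b_*|+\gamma\sup|b_0'/b_*|,$$

which is less than 1 for small γ. A Neumann series therefore extends the estimates from $b_*$ to $b_0(x)$.

The equation $Y_t=f_1$ is treated mode by mode in the same way. Thus the solution of

$$Y_t=f_1,\qquad \Theta_t+\epsilon^{-1}b_0A\Theta=f_2,$$

with zero data satisfies

$$
\|(Y_t,\Theta_t)\|_2+\frac{\|A\Theta\|_2}{\epsilon}+\frac{\|(Y_x,\Theta_x)\|_2}{T}+\frac{\|Y\|_\infty}{\sqrt T}+\frac{\|\Theta\|_{\infty,\mathsf W}}{\sqrt\epsilon}\le C\|(f_1,f_2)\|_2, \tag{17}
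$$

with C independent of T and ε.

*Step 3: fixed point.* Given $(f_1,f_2)$ in the unit ball of $\|\cdot\|_2$, solve this linear problem and put Z = Z(0) + Y. Define

$$
\mathcal T(f_1,f_2)=\big(\mathcal F,\ \mathcal G+\epsilon^{-1}(b_0-b)A\Theta\big).
$$

For small T and ε, (17) keeps (Z,Θ) in the domain of Step 1. It also bounds each kind of term in $\mathcal T$:

- Terms with no derivative, or containing $Z(0)_x$, are $O(\sqrt T)$.
- Terms containing $Y_x$ or $\Theta_x$ are O(T).
- The $R_t$ term is $O(\sqrt\epsilon)$.
- The term $\epsilon^{-1}(b_0-b)A\Theta$ is $O(\sqrt T+\sqrt\epsilon)$, since $\|b-b_0\|_\infty$ has this size.

Estimate (17) is linear and the coefficients are Lipschitz. Applying the same estimates to differences shows that $\mathcal T$ has Lipschitz constant $O(\sqrt T+\sqrt\epsilon)$.

So $\mathcal T$ is a contraction of the unit ball for some T independent of ε and all small ε. It preserves real-valued functions, and its fixed point solves (16). The same argument, applied to the Z equation with Θ ≡ 0, solves (12).

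*Step 4: pointwise bounds.* Since $\sigma\ge\sigma_0/2$, the functions $Z,Z_x,R_x$ and $\|\Theta_x\|_{\mathsf H}$ are uniformly bounded for real x. Fix such an x, and put $X(t)=\epsilon^{-1}\sup_\xi|\Theta_\xi|$. Evaluating (2) at the interface gives the Stefan-type condition

$$
\Gamma(R)\,(R_t+Q_x)=\delta-\kappa R-(h+kR)_x-\epsilon^{-1}\Phi_y|_{y=R}.
$$

Hence $|R_t|\le C(1+X)$, and $\|\mathcal G\|_{\mathsf H}\le C(1+\sqrt\epsilon X)$.

Averaging over an interval of length ℓ ≤ 1 gives

$$
\sup_\xi|\Theta_\xi|\le\ell^{-1/2}\|A^{1/2}\Theta\|_{\mathsf H}+C\ell^{(1-\alpha)/2}\|A\Theta\|_{\mathsf H}.
$$

In particular $X\in L^2(0,T)$. Taking $\ell=\min(1,\sqrt z)$ and using the spectral theorem, we also get

$$\sup_\xi|\partial_\xi e^{-zA}f|\le Cz^{-(3+\alpha)/4}e^{-cz}\|f\|_{\mathsf H}.$$

The coefficient b is a scalar bounded below, so Duhamel's formula yields

$$
X(t)\le C\int_0^t\Big(\frac{t-t'}{\epsilon}\Big)^{-(3+\alpha)/4}e^{-c(t-t')/\epsilon}\,\big(1+\sqrt\epsilon X(t')\big)\frac{dt'}{\epsilon}.
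$$

The kernel has a bounded integral because α < 1. The convolution is therefore bounded on both $L^2$ and $L^\infty$, uniformly in ε. Iterating the inequality for small ε gives X ≤ C.

It follows that $|\zeta|\le C\epsilon\,\xi^{1-\alpha}\le C\epsilon\,\Gamma(y)$, which is the stated bound on ω. In particular ω > 0, so (6) holds, and $|R-r|\le C\epsilon$. The time derivatives are bounded, so the solution is Lipschitz.

*Step 5: the error.* By (17), Θ and $\Theta_x$ are O(ε) in $L^2_{x,t}(\mathsf H)$. The quantities $e_1$ and R − r are holomorphic functions of (Q,Θ) that vanish at Θ = 0. Hence $\|\Delta\|_{L^2_{x,t}}\le C\epsilon$.

Inequality (13) now gives $\dot{\mathcal S}\le C\mathcal S+C\|\Delta\|^2_{L^2_x}$, so $\mathcal S\le C\epsilon^2$. Together with $|R-r|\le C\epsilon$, this proves Theorem 2. ∎

## 5. Relation between models and perspectives

### 5.1. Relation with the BCRE description

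Comparing (1) with the saturated BCRE equations, we find that the neutral angle is $\theta_d$ for every rheology satisfying (5), and that the two BCRE velocities are

$$
v_{\rm d}=R\,\Gamma(R),\qquad v_{\rm up}=\frac{g_*}{\Gamma(R)} .
$$

Both are set by the shear rate at the interface. The profile adds a single term to the exchange rate, and this term vanishes for all R if and only if Γ is constant.

For the μ(I) rheology, $v_{\rm d}=\tfrac52\bar u$ and

$$
\mathcal E=v_{\rm up}\Big[\theta-\theta_d-\Big(k-\frac54\,\frac{\bar u^2}{g_*R}\Big)R_x\Big].
$$

At a given slope, $v_{\rm up}$ makes erosion slow down as $R^{-1/2}$. A uniform avalanche thus thickens as $t^{2/3}$, in line with the power-law growth found in [13].

The wave speeds of (12) solve

$$
c^2-a\,c-R=0,\qquad a=2\bar u-\frac{1-k}{\Gamma(R)} .
$$

The system is therefore strictly hyperbolic, and one wave runs uphill at every Froude number. In physical units $c_+c_-=-g_*R$, a relation free of rheological parameters.

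The linear profile of [6] has a special status. Take κ = 0 and $u=u^R$, so that Φ = 0. The acceleration in (2) is then

$$
\Gamma(R)\Big[R_t+\big(V(R)-V(y)+y\Gamma(y)\big)R_x\Big].
$$

Equation (2) requires this to be independent of y, that is, $y\Gamma'(y)R_x=0$. So *a reference profile solves the depth-resolved equations exactly, for non-uniform flows and finite ε, only if it is linear*. When it is linear, every $C^1$ solution of (12) gives such an exact solution.

These solutions also attract the others, with no condition on the gradients. Suppose that $\Phi=\phi(\omega-\Gamma_0)$, with φ(0) = 0 and φ′ ≥ ν, and consider a smooth solution with R ≤ K. Multiply (15) by ζ, which vanishes on both boundaries, and integrate over the layer. Poincaré's inequality gives

$$
\iint\zeta^2dy\,dx\ \le\ e^{-2\pi^2\nu t/(\epsilon K^2)}\iint\zeta^2|_{t=0}\,dy\,dx .
$$

### 5.2. Limits of validity and perspectives

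The restrictions on gradients in Theorem 1, and on regularity in Theorem 2, reflect a real instability of (2). To see this, take the law (14) with δ = κ = 0, and perturb the uniform flow R = 1, $u=u^1$, by $(s',R',u')\,e^{in(x-ct)}$.

We normalize by $u'(1)=\Gamma_0R'=1$ and put $\varphi=\int_0^yu'$. Equation (15) becomes

$$
\Phi_{yy}=i\epsilon n\big[(u^1-c)\zeta-\Gamma'\varphi\big],\qquad \Phi(0)=\Phi(1)=0 .
$$

For small εn, a Neumann series in $\mathsf H$ solves this problem, holomorphically in (c, εn). Let

$$\chi(y)=\int_0^y(u^1-\bar u)\,dy'.$$

It vanishes at both ends and satisfies $-\chi''=\Gamma$, so it is positive inside. Since φ = y at leading order and yΓ′ = βΓ, we get $\Phi=i\epsilon n\beta\chi+O(\epsilon^2n^2)$.

Mass conservation gives cs′ = Q′, where $Q'=1+\int y\zeta\,dy$. Momentum conservation, with $\int u^1u'dy=\bar uQ'+\int\chi\zeta\,dy$, then gives

$$
Q'\Big(c-\frac1c-a\Big)=\int_0^1\Big(2\chi+\frac{1-k}{\Gamma_0}\,y\Big)\zeta\,dy .
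$$

By the implicit function theorem,

$$
c=c_\pm+\frac{i\epsilon n\,\Lambda}{1+c_\pm^{-2}}+O(\epsilon^2n^2),\qquad 
\Lambda=\frac\beta\nu\int_0^1\Big(2\chi+\frac{1-k}{\Gamma_0}\,y\Big)\chi\,y^{-\alpha}dy .
$$

For β > 0 and k ≤ 1 we have Λ > 0, so a curved profile acts as a small negative viscosity. This has two consequences.

First, the order ε in Theorem 2 is already attained by the linearized problem. Second, modes with εn small but fixed grow at a rate proportional to n. The linearized equations therefore admit no Sobolev estimate that is uniform in ε.

This instability is a property of the thin-layer equations. Longitudinal viscous stresses, which (2) omits, enter at the same order and may suppress it in real flows. Including them is the natural route to estimates on longer times.

Three further limits should be stated.

- We start from the thin-layer equations at constant density and do not justify them from the full equations of motion.
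- The theorems do not cover fronts where R vanishes, or times after (12) has formed a shock.
- As in [6], the same Coulomb condition holds during erosion and deposition, with a nonzero shear rate at the interface. If the extra resistance acts only against erosion, as in [13], our equations describe the eroding phases. Fragile beds, for which Γ vanishes and for which there is evidence in collisional flows [19], belong to a different regime.

Within these limits, the exchange law of the two-layer model is fixed by Γ(y) and the lateral stress coefficient. The function Γ can be measured in steady shear, so an independent measurement of $v_{\rm up}(R)$ would test the Coulomb interface condition directly.
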